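\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\begin{frontmatter}
\title{Cram\'er large deviation expansions in the full range for $\psi$-mixing sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain an asymptotic equivalent of the large deviation probabilities, in Cram\'er's whole range of deviations $o(n)$, for sums of any stationary $\psi$-mixing sequence with $\psi(1)<\infty$, an exponential moment and unbounded variance. No mixing rate is required, and sums may be replaced by almost additive functionals. For sums, the remainder is that of the independent case as soon as $\sum\psi(k)/\sqrt k<\infty$. If $\sum\psi(k)<\infty$, Cram\'er's theorem holds in its classical form. We show that this form can fail for bounded martingale differences that are $\phi$-mixing at a stretched exponential rate.
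\end{abstract}

\begin{keyword}
Cram\'er type large deviations; saddlepoint approximation; $\psi$-mixing; martingales; conjugate measure; local limit theorem
\MSC Primary 60F10; 60G10; Secondary 60F05; 60G42
\end{keyword}
\end{frontmatter}

\section{Introduction}

Let $X_n$ be the sum of $n$ independent copies of a centered random variable $\xi$ with variance $\sigma^2>0$ and a finite exponential moment. The theorem of Cram\'er \cite{Cramer}, in the form given by Petrov \cite{Petrov}, states that, uniformly in $1\le x=o(\sqrt n)$,
\begin{equation}\label{cramer}
\frac{\Pp(X_n>x\sigma\sqrt n)}{1-\Phi(x)}=\exp\Big\{\frac{x^2}2-nI\Big(\frac{x\sigma}{\sqrt n}\Big)\Big\}\Big(1+O\Big(\frac x{\sqrt n}\Big)\Big).
\end{equation}
Here $\Phi$ is the standard normal distribution function and $I$ is the Legendre transform of $\log\E e^{\lambda\xi}$. Expanding the exponent gives Cram\'er's series. Symmetric Bernoulli variables show that neither the range nor the remainder can be improved.

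For martingales, Fan, Grama and Liu \cite{FGL13}, improving on Grama and Haeusler \cite{GH}, proved that the logarithm of the left-hand side of (\ref{cramer}) is $O(x^3/\sqrt n)$ for $\sqrt{\log n}\le x=o(\sqrt n)$. They assume a conditional Bernstein condition and an almost sure bound on the fluctuations of the quadratic characteristic; see also Fan and Shao \cite{FS}. This estimate bounds the exponent in (\ref{cramer}) without identifying it. It therefore gives an equivalent of the probability only for $x=o(n^{1/6})$.

Equivalents in the full range are known when the Laplace transform can be controlled in a fixed complex neighborhood of the origin. This covers Markov chains with a spectral gap \cite{Nagaev,KM} and $m$-dependent sequences \cite{Heinrich}; a general criterion is given in \cite{CS}. Without such a structure the known ranges are smaller powers of $n$. This is so for the method of cumulants \cite{SS,DJS}. It is also so for the recent theorem of Jirak \cite{Jirak}, which reaches $x\le n^{a/(2a+4)-\delta}$ for Bernoulli shifts under a polynomial dependence condition of order $a$. For $\psi$-mixing sequences, Bryc \cite{Bryc} proved the large deviation principle, which determines the probability only up to a factor $e^{o(n)}$. Fan, Grama and Liu \cite{FGL20} and Fan \cite{Fan} obtained Cram\'er type bounds for sums over interlaced blocks, with remainders depending on the mixing rate.

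In this paper we find an equivalent of $\Pp(X_n>y)$ in the whole range $y=o(n)$ for $\psi$-mixing sequences, \emph{without any assumption on the mixing rate}. It is the saddlepoint formula, and it involves the Laplace transform at real arguments only. When $\sum\psi(k)<\infty$ we deduce (\ref{cramer}) itself, with the same range and the same remainder. To our knowledge, such results were not available for general $\psi$-mixing sequences even when $\psi$ decreases exponentially. We also show that (\ref{cramer}) does not follow from the martingale property combined with very fast uniform mixing.

As in \cite{Cramer,FGL13}, we pass to the conjugate measure with parameter $\lambda$. There one must estimate the probability of an interval of length $1/\lambda$, far below the standard deviation, and no Berry--Esseen bound is available without a mixing rate. We show instead that the conjugate laws form an approximate convolution semigroup. The relative error depends on the resolution of the test function but not on the number of summands. When $n$ is halved repeatedly these errors do not accumulate: convolution contracts everything except the mean and the variance, and those are recomputed at each step. Halving was used for variances by Ibragimov \cite{Ibragimov}, and for bounds on Laplace transforms by Tsirelson \cite{Tsirelson} and Merlev\`ede, Peligrad and Rio \cite{MPR}. Our concentration estimate is self-bounding, in the spirit of Bolthausen \cite{Bolthausen}, and Lemma \ref{lmix} uses a splitting akin to Nummelin's \cite{Nummelin}.

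Section \ref{s2} contains the main results. A local limit theorem under the conjugate measure is stated in Section \ref{s3}, and auxiliary results are collected in Section \ref{s4}. The two positive theorems are proved in Sections \ref{s5} and \ref{s6}, and the local limit theorem in Section \ref{s7}. The counterexample is constructed in Section \ref{s8}.

The letters $c$ and $C$ denote positive constants that depend only on the law of the process and may change from line to line. The same holds for the constants implied by $O$ and $\asymp$.

\section{Main results}\label{s2}
\subsection{Main theorems}

Let $(\zeta_i)_{i\in\mathbb Z}$ be a strictly stationary sequence with values in a measurable space. Set $\F_a^b=\sigma(\zeta_i:a\le i\le b)$ and
\[
\psi(k)=\sup\Big\{\Big|\frac{\Pp(A\cap B)}{\Pp(A)\Pp(B)}-1\Big|:\ A\in\F_{-\infty}^0,\ B\in\F_k^\infty,\ \Pp(A)\Pp(B)>0\Big\}.
\]
Consider real random variables $X_{a,b}=h_{b-a}(\zeta_{a+1},\dots,\zeta_b)$, $a<b$. Put $X_{a,a}=0$, $X_n=X_{0,n}$ and $\sigma_n^2=\E X_n^2$. We use the following conditions.
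\begin{description}
\item[(A1)] $\psi(1)<\infty$, and $\psi(k)\to0$ as $k\to\infty$.
\item[(A2)] $\E X_n=0$ for all $n$, $\E e^{c_0|X_1|}<\infty$ for some $c_0>0$, and for some $D\ge0$,
\[
|X_{a,d}-X_{a,b}-X_{b,d}|\le D,\qquad a\le b\le d.
\]
\item[(A3)] The sequence $(\sigma_n)$ is unbounded.
\end{description}
The case $D=0$ is that of sums $X_n=\xi_1+\dots+\xi_n$, with $\xi_i=X_{i-1,i}$. Write
\[
K_n(\lambda)=\log\E e^{\lambda X_n},\qquad M(u)=e^{u^2/2}(1-\Phi(u)).
\]
Under (A1) and (A2), $K_n$ is finite on $[-c_0,c_0]$; see (\ref{mix1}).

\begin{theorem}\label{th1}
Assume (A1)--(A3). There exist $c>0$, $n_0$ and a function $\delta$, with $\delta(u)\to0$ as $u\downarrow0$, such that the following holds. For $n\ge n_0$ and $\sigma_n/2\le y\le cn$, the equation $K_n'(\lambda)=y$ has a unique solution $\lambda>0$, and
\begin{equation}\label{saddle}
\left|\frac{\Pp(X_n>y)}{\exp\{K_n(\lambda)-\lambda y\}\,M\big(\lambda\sqrt{K_n''(\lambda)}\big)}-1\right|\le\delta\Big(\frac yn\Big).
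\end{equation}
If $\sum_k\psi(k)/\sqrt k<\infty$, one can take $\delta(u)=Cu$ when $D=0$, and $\delta(u)=Cu|\log u|$ when $D>0$.
\end{theorem}

When the mixing coefficients are summable, the dependence on $n$ becomes explicit.

\begin{theorem}\label{th2}
Assume (A2) with $D=0$, $\sum_{k\ge1}\psi(k)<\infty$ and $\sigma^2:=\sum_{k\in\mathbb Z}\E\xi_0\xi_k>0$. Then $\Lambda(\lambda)=\lim K_n(\lambda)/n$ exists on an interval $[0,\lambda_0]$, $\lambda_0>0$. With
\[
I(u)=\sup_{0\le\lambda\le\lambda_0}\big(\lambda u-\Lambda(\lambda)\big),
\]
formula (\ref{cramer}) holds uniformly in $1\le x\le c\sqrt n$. Moreover, $I(u)=u^2/(2\sigma^2)+O(u^3)$ as $u\downarrow0$.
\end{theorem}

Lower tails are obtained by applying both theorems to $-X_n$.

The next theorem shows that $\psi$ cannot be replaced in Theorem \ref{th2} by the uniform mixing coefficient
\[
\phi(k)=\sup\{|\Pp(B\,|\,A)-\Pp(B)|:\ A\in\F_{-\infty}^0,\ B\in\F_k^\infty,\ \Pp(A)>0\}.
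\]

\begin{theorem}\label{th3}
Let $0<\gamma<1$. There exists a bounded stationary sequence of martingale differences $\xi_i=\zeta_i$, with $\E\xi_1^2\ge1$ and $\phi(k)\le\exp\{-k^\gamma\}$, that has the following property. For no function $I$ and no $c>0$ does
\begin{equation}\label{weak}
\log\Pp(X_n>nu)=-nI(u)+O(\log n)
\end{equation}
hold uniformly for $u$ in compact subsets of $(0,c]$.
\end{theorem}

\subsection{Remarks on the main theorems}

For stationary martingale differences we have $\sigma_n^2=n\E\xi_1^2$. Theorem \ref{th1} thus applies to every nonzero $\psi$-mixing sequence of martingale differences with $\psi(1)<\infty$ and an exponential moment. Nothing is assumed about the quadratic characteristic. Theorem \ref{th2} also gives the estimate of \cite{FGL13} down to $x=1$, with no logarithmic term.

\begin{corollary}
Under the assumptions of Theorem \ref{th2}, for large $n$ and $1\le x\le c\sqrt n$,
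\[
\Big|\log\frac{\Pp(X_n>x\sigma\sqrt n)}{1-\Phi(x)}\Big|\le C\frac{x^3}{\sqrt n}.
\]
\end{corollary}

The results of \cite{FGL13} require no mixing, so they are not contained in ours. Theorem \ref{th3} shows that a strong hypothesis is needed to identify the exponent. The counterexamples of Bryc and Dembo \cite{BD} do not show this, since they are Doeblin chains, to which spectral methods apply near the mean. We do not claim that the summability condition in Theorem \ref{th2} is the weakest possible.

The absence of a rate in Theorem \ref{th1} matters in examples. By a theorem of Bradley \cite{Bradley}, (A1) holds for every ergodic-theoretically mixing sequence such that
\[
C^{-1}\Pp(A)\Pp(B)\le\Pp(A\cap B)\le C\,\Pp(A)\Pp(B),\qquad A\in\F_{-\infty}^0,\ B\in\F_1^\infty,
\]
and that theorem provides no rate. Centering at most doubles $D$. The case $D>0$ therefore covers the logarithm of the probability of the observed word for such a sequence on a finite alphabet. It also covers quasimorphisms evaluated at $\zeta_1\cdots\zeta_n$, and $\log\|\zeta_n\cdots\zeta_1\|$ for positive matrices whose entries have bounded ratios.

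\section{A local limit theorem under the conjugate measure}\label{s3}

For $\lambda\ge0$ define the conjugate law of $X_m$ by
\[
\mu_m(ds)=e^{\lambda s-K_m(\lambda)}\,\Pp(X_m\in ds).
\]
Its mean is $a_m=K_m'(\lambda)$ and its variance is $\tau_m^2=K_m''(\lambda)$. Let $\gamma_m$ be the normal law with the same mean and variance. We write $\mu(f)=\int f\,d\mu$.

Put $s_n=1+\max_{k\le n}\sigma_k$. For $R\ge1$ define
\begin{align*}
\omega(R)&=\frac1{R^2}\Big(1+\sum_{j\ge0:\ s_{2^j}\le R}s_{2^j}^2\,\psi(2^j)\Big)+\frac DR,\\
\varepsilon(R)&=\sum_{i\ge0:\ 2^i\le R}\Big(\frac{2^i}R\Big)^\beta\omega(2^i),
\end{align*}
where $\beta=1$ if $\sum_j\psi(2^j)<\infty$, and $\beta=1/2$ otherwise. We shall see that both functions tend to $0$ at infinity. The following lemma is the main step towards Theorem \ref{th1}.

\begin{lemma}\label{key}
Assume (A1)--(A3). There exist $\kappa_1>0$ and $r_0$ with the following property. Let $r\ge r_0$, $0\le\lambda\le\kappa_1/r$ and $\sigma_n\ge r$. Then $\tau_n\ge0.4\,r$, and for every integrable left-continuous function $f$ of finite total variation $V$,
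\[
|\mu_n(f)-\gamma_n(f)|\le C\,\varepsilon(r)\,\frac{\|f\|_1+rV}{\tau_n}.
\]
\end{lemma}

Taking $\lambda=0$ gives a local limit theorem on all large scales, again with no mixing rate.

\begin{theorem}
Assume (A1)--(A3). For $r_0\le h\le\sigma_n$ and all real $y$,
\[
\Big|\Pp(y<X_n\le y+h)-\Phi\Big(\frac{y+h}{\sigma_n}\Big)+\Phi\Big(\frac y{\sigma_n}\Big)\Big|\le C\,\varepsilon(h)\frac h{\sigma_n}.
\]
\end{theorem}

\section{Auxiliary results}\label{s4}

Conditions (A1)--(A3) are in force in Sections \ref{s4}--\ref{s7}. Let $U$ and $V$ be random elements that are measurable for $\F_{-\infty}^0$ and $\F_k^\infty$ respectively. Let $V'$ be a copy of $V$ independent of $U$. The law of $(U,V)$ lies between $1-\psi(k)$ and $1+\psi(k)$ times that of $(U,V')$. Indeed, this holds on rectangles and extends by the monotone class theorem. Hence
\begin{equation}\label{mix}
|\E G(U,V)-\E G(U,V')|\le\psi(k)\,\E|G(U,V')|.
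\end{equation}
In particular, for an $\F_1^\infty$-measurable $H\ge0$,
\begin{equation}\label{mix1}
\E(H\,|\,\F_{-\infty}^0)\le C\,\E H,
\end{equation}
and the same holds with past and future exchanged. We call $m'=\lfloor m/2\rfloor$ and $m''=\lceil m/2\rceil$ the \emph{halves} of $m$.

\begin{lemma}\label{lmom}
As $m\to\infty$, we have $\sigma_m\to\infty$ and $s_m/\sigma_m\to1$, and both $\sigma_m/\sigma_{m'}$ and $\sigma_m/\sigma_{m''}$ tend to $\sqrt2$. There is $\kappa_0\in(0,\min\{1,c_0\}]$ such that, for all $n$,
\begin{equation}\label{expmom}
\E\exp\Big\{\kappa_0\max_{k\le n}|X_k|/s_n\Big\}\le C.
\end{equation}
\end{lemma}

\noindent\textbf{Proof.} By (A2), $\sigma_{k+l}$ differs from $\|X_k+X_{k+g,k+g+l}\|_2$ by at most $2\sigma_g+3D$. So (\ref{mix}) gives, for every $g$ with $\psi(g)\le1$,
\[
\big|\sigma_{k+l}-(\sigma_k^2+\sigma_l^2)^{1/2}\big|\le\psi(g)(\sigma_k^2+\sigma_l^2)^{1/2}+2\sigma_g+3D.
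\]
Together with (A3) and $|\sigma_{k+1}-\sigma_k|\le C$, this proves the first assertions. In particular $\sigma_n\ge n^{1/3}$ for large $n$.

Let $T=\max_{k\le n}|X_k|$ and $t=bs_n$, where $b\ge D$ is a large constant. Let $\nu$ be the first $k$ with $|X_k|>3t$. By (\ref{mix1}) and Chebyshev's inequality, $\Pp(|X_{k,n}|>t\,|\,\F_{-\infty}^k)\le1/2$. Hence
\[
\Pp(\nu\le n)\le2\,\Pp(|X_n|>t)\le2/b^2.
\]
On $\{\nu=k\le n\}$ we have $T\le3t+2D+|X_{k-1,k}|+\max_{k\le l\le n}|X_{k,l}|$. For large $n$, the quantity $u=\E e^{T/t}$ is finite by (\ref{mix1}), and
\[
u\le e^3+Cu\Big(e\,\Pp(\nu\le n)+n\,\E\big(e^{|X_1|/t}\one_{\{|X_1|>t\}}\big)\Big).
\]
The coefficient of $u$ is at most $1/2$ when $b$ and $n$ are large. This proves (\ref{expmom}) for large $n$. The remaining values of $n$ are covered by (A2) and (\ref{mix1}).\hfill\qed

\medskip
Thus $s_{2^{j+1}}/s_{2^j}\to\sqrt2$. If $J$ is the largest integer with $s_{2^J}\le R$, then $s_{2^J}\asymp R$ and $\psi(2^J)\le C\omega(R)$. Since $\psi$ is nonincreasing, it follows that $\omega(R)\to0$ and $\varepsilon(R)\to0$, and that $\sum_i\omega(2^i)<\infty$ when $\beta=1$. It also follows that
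\begin{equation}\label{mono}
\omega(R')\le C\omega(R)\quad(R'\ge cR),\qquad\omega(R)\le C\varepsilon(R).
\end{equation}
Finally, $R^\beta\varepsilon(R)$ is nondecreasing, so that
\begin{equation}\label{mono2}
R'\varepsilon(R')\le R\,\varepsilon(R)\quad(R'\le R),\qquad\varepsilon(R)\ge c/R.
\end{equation}

The next lemma separates two adjacent blocks, with no gap between them. Put $\kappa=\kappa_0/4$.

\begin{lemma}\label{ldec}
Let $R\ge\max\{s_1,D\}$. Let $F$ be a complex $C^2$ function and $w$ a positive function such that, for all real $s$ and $u$,
\[
|F(s)|+R|F'(s)|+R^2|F''(s)|\le w(s),\qquad w(s+u)\le C_we^{\kappa|u|/R}w(s).
\]
Then, for $k,l\ge1$ and a copy $X_l'$ of $X_l$ independent of $X_k$,
\[
|\E F(X_{k+l})-\E F(X_k+X_l')|\le C\omega(R)\,\E w(X_k+X_l'),
\]
where $C$ may also depend on $C_w$.
\end{lemma}

\noindent\textbf{Proof.} Let $A=X_{-k,0}$ and $B=X_{0,l}$. Let $\E'$ denote the expectation under which $\F_{-\infty}^0$ and $\F_1^\infty$ are made independent. By (A2) and (\ref{mix}),
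\[
\E|F(X_{-k,l})-F(A+B)|\le C(D/R)\,\E'w(A+B).
\]
It remains to compare $\E F(A+B)$ with $\E'F(A+B)$.

Let $J$ be as above and $N=J+1$. Put $d_0=0$ and $d_i=2^{i-1}$ for $1\le i\le N$. Define
\[
A_i=X_{-k,-(d_i\wedge k)},\qquad B_j=X_{d_j\wedge l,\,l},\qquad G_{ij}=F(A_i+B_j),
\]
and set $G_{ij}=0$ if $i$ or $j$ equals $N+1$. Then
\[
F(A+B)=\sum_{i,j=0}^N\Delta_{ij},\qquad\Delta_{ij}=G_{ij}-G_{i+1,j}-G_{i,j+1}+G_{i+1,j+1}.
\]
The variable $\Delta_{ij}$ depends only on the coordinates $\le-d_i$ and $\ge d_j+1$. By (\ref{mix}),
\begin{equation}\label{dij}
|\E\Delta_{ij}-\E'\Delta_{ij}|\le\psi(d_i+d_j+1)\,\E'|\Delta_{ij}|.
\end{equation}
Let $x_i=|A_i-A_{i+1}|$ and $y_i=|B_i-B_{i+1}|$ for $i<N$, and let $x_N=y_N=R$. Put $U=\max_i|A_i-A_N|$ and $V=\max_j|B_j-B_N|$. The assumptions on $F$ and $w$ give
\[
|\Delta_{ij}|\le CR^{-2}x_iy_j\,e^{\kappa(U+V)/R}\,w(A_N+B_N).
\]

By (A2), for $i<N$ the variable $x_i$ is at most $D$ plus the modulus of the variable $X$ of a block of length at most $2^i$. Likewise, $U$ and $V$ are each at most $2D$ plus twice a maximum as in (\ref{expmom}), with $n\le2^J$. These upper bounds involve only the coordinates lying between those of $A_N$ and those of $B_N$. So (\ref{mix1}), (\ref{expmom}) and the Cauchy--Schwarz inequality yield
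\[
\E'|\Delta_{ij}|\le CR^{-2}s_{2^i}s_{2^j}\,\E'w(A_N+B_N).
\]
For the same reason, $U+V\le CR$ with conditional probability at least $1/2$ given $(A_N,B_N)$. Hence $\E'w(A_N+B_N)\le C\,\E'w(A+B)$. Finally,
\[
\sum_{i,j=0}^N\psi(d_i+d_j+1)s_{2^i}s_{2^j}\le C\sum_{i=0}^N\psi(d_i+1)s_{2^i}^2\le CR^2\omega(R).
\]
Summing (\ref{dij}) completes the proof.\hfill\qed

\medskip
We call a positive function $w$ \emph{$R$-regular} if $w(s+u)\le(1+|u|/R)^2w(s)$ for all $s,u$. Constants and the functions $(1+|s-y|/R)^{-2}$ are $R$-regular. So are mixtures of translates of an $R$-regular function.

\begin{lemma}\label{lsemi}
There is $R_0$ such that the following holds for $R\ge R_0$ and $k,l\ge1$.

\emph{(i)} For $|\theta|\le\kappa/R$, the limit $\Lambda(\theta)=\lim K_n(\theta)/n$ exists, and for all $n$
\[
|K_n(\theta)-n\Lambda(\theta)|\le C\omega(R)\le1.
\]

\emph{(ii)} Let $0\le\lambda\le\kappa/(2R)$ and let $w$ be $R$-regular. Then $\mu_{k+l}(w)\le C(\mu_k*\mu_l)(w)$. If $|f|+R|f'|+R^2|f''|\le w$, then
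\[
|\mu_{k+l}(f)-(\mu_k*\mu_l)(f)|\le C\omega(R)\,(\mu_k*\mu_l)(w).
\]
\end{lemma}

\noindent\textbf{Proof.} Lemma \ref{ldec} with $F(s)=e^{\theta s}$ gives $|K_{k+l}(\theta)-K_k(\theta)-K_l(\theta)|\le C\omega(R)$. The subadditive lemma then gives (i). The first part of (ii) follows from (\ref{mix}), (A2) and (i). For the second part, apply Lemma \ref{ldec} to $e^{\lambda s}f(s)$ with the weight $Ce^{\lambda s}w(s)$, and normalize by means of (i).\hfill\qed

\medskip
We now control the conjugate laws on the scale of their standard deviation. No upper bound on $m$ is imposed.

\begin{lemma}\label{ldisc}
There exist $C_1\ge1$, $\rho\in(0,1/(4C_1)]$, $\kappa_1\in(0,\rho/2]$, $m_0$ and $r_0$ with the following properties. Let $r\ge r_0$, $0\le\lambda\le\kappa_1/r$ and $m\ge m_0$, and put $R_m=\min\{\tau_m,r\}$.

\emph{(i)} The function $K_m(\lambda+z)$ is analytic for $|z|\le\rho/\tau_m$, and on this disc
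\[
|K_m(\lambda+z)-K_m(\lambda)-a_mz-\tau_m^2z^2/2|\le\eta_m|\tau_mz|^3,
\]
where $\eta_m\le C_1$ and $\eta_m\le C\varepsilon(R_m)$.

\emph{(ii)} If $m\ge2m_0$, then $\tau_m/\tau_{m'}$ and $\tau_m/\tau_{m''}$ lie in $[1.4,\,1.43]$, and
\[
\frac{|a_m-a_{m'}-a_{m''}|}{\tau_m}+\frac{|\tau_m^2-\tau_{m'}^2-\tau_{m''}^2|}{\tau_m^2}\le C\omega(R_m).
\]

\emph{(iii)} If $\lambda\sigma_m\le\kappa_1$, then $0.9\le\tau_m^2/\sigma_m^2\le1.1$. If $\sigma_m\ge r$, then $\tau_m\ge0.4\,r$.
\end{lemma}

\noindent\textbf{Proof.} By (\ref{expmom}) and Cauchy's inequalities, there are $\rho_0>0$ and $C_1\ge1$ such that, for large $m$, $K_m$ is analytic on $|z|\le\rho_0/\sigma_m$ and satisfies $|K_m'''|\le C_1\sigma_m^3$ there. Choose
\[
\rho=\min\{\rho_0/4,\ \kappa/2,\ 1/(4C_1)\},\qquad\kappa_1=\min\{\rho/2,\ 1/(10C_1)\}.
\]
When $\lambda\sigma_m\le\kappa_1$, Taylor's formula gives the first part of (iii), and also (i) with $\eta_m=C_1$. We take $m_0$ large and then $r_0>s_{4m_0}$. This case then includes all $m\in[m_0,2m_0)$.

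\emph{Joining two blocks.} Let $T$ be large and $\bar\omega=\omega(\min\{T,r\})$. Suppose that, for $j=k$ and $j=l$, the function $K_j(\lambda+z)$ is analytic on $|z|\le\rho/T$ and satisfies $|K_j(\lambda+z)-K_j(\lambda)-a_jz|\le1$ there. Then
\[
|\E e^{(\lambda+z)X_j}|\ge e^{-2}\,\E e^{(\lambda+\mathrm{Re}\,z)X_j}.
\]
Apply Lemma \ref{ldec} with $F(s)=e^{(\lambda+z)s}$ and $R=\min\{T,r\}$. It shows that $H(z)=(K_{k+l}-K_k-K_l)(\lambda+z)$ is analytic on this disc and bounded by $C\bar\omega$. By the inequalities of Cauchy and Schwarz for analytic functions,
\begin{equation}\label{join}
\begin{gathered}
|H'(0)|\le C\bar\omega T,\qquad|H''(0)|\le C\bar\omega T^2,\\
|H(z)-H(0)-H'(0)z-H''(0)z^2/2|\le C\bar\omega|Tz|^3.
\end{gathered}
\end{equation}

\emph{Induction.} Let $m\ge2m_0$. Suppose that (i) holds for both halves with $\eta\le C_1$, and that $\tau_{m'},\tau_{m''}\ge0.9\min_{m_0\le k<2m_0}\sigma_k$. First apply (\ref{join}) with $(k,l)=(m',1)$ and $T=\tau_{m'}$. This shows that $\tau_{m''}/\tau_{m'}$ is as close to $1$ as we wish, provided $m_0$ and $r_0$ are large. Then apply (\ref{join}) with $(k,l)=(m',m'')$ and $T=\max\{\tau_{m'},\tau_{m''}\}$. We obtain (ii), and we obtain the inequality in (i) with
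\begin{equation}\label{eta}
\eta_m\le\big(1+C\omega(R_m)\big)\max_{k\in\{m',m''\}}\frac{\tau_k}{\tau_m}\eta_k+C\omega(R_m).
\end{equation}
In particular, $\eta_m\le\frac34\max\{\eta_{m'},\eta_{m''}\}+C\omega(R_m)\le C_1$, which closes the induction.

\emph{Size of $\eta_m$.} Suppose that $\tau_m\le r$. Iterate (\ref{eta}) along the chain of maximizing halves, down to $[m_0,2m_0)$. The numbers $\tau_k$ decrease geometrically along the chain. The product of the factors $1+C\omega$ between $k$ and $m$ is at most $C(\tau_m/\tau_k)^{1-\beta}$. For $\beta=1$ this holds because $\sum\omega(2^i)<\infty$, and for $\beta=1/2$ because $\omega$ is small. Therefore, summing over the chain,
\[
\eta_m\le C\sum_k(\tau_k/\tau_m)^\beta\omega(\tau_k)\le C\varepsilon(\tau_m).
\]
For $\tau_m>r$, the bound $\eta_m\le C\varepsilon(r)$ follows by induction from $\eta_m\le\frac34\max\{\eta_{m'},\eta_{m''}\}+C\omega(r)$.

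Finally, if $\sigma_m\ge r$, halve $m$ until $r/2\le\sigma_k\le r$. Then $\tau_m\ge\tau_k\ge0.4\,r$.\hfill\qed

\section{Proof of Theorem \ref{th1}}\label{s5}

Let $\lambda_0=\kappa_1/r_0$, where $r_0$ will be increased if necessary. Let $0<\theta\le\lambda_0$, and choose $m$ with $\kappa_1/2\le\theta\sigma_m\le\kappa_1$. Lemma \ref{ldisc}(iii) gives $K_m(\theta)\ge\kappa_1^2/10$. By Lemma \ref{lsemi}(i),
\begin{equation}\label{pos}
\Lambda(\theta)\ge\kappa_1^2/(20m)>0.
\end{equation}
By convexity, $K_n'(\lambda_0)\ge K_n(\lambda_0)/\lambda_0\ge cn$ for large $n$. Since $K_n$ is strictly convex and $K_n'(0)=0$, the solution $\lambda\in(0,\lambda_0]$ exists and is unique.

We have $\lambda\sigma_n\ge\kappa_1$. Otherwise Lemma \ref{ldisc}(iii) would give $y\le1.1\kappa_1\sigma_n<\sigma_n/2$. So Lemma \ref{key} applies with $r=\kappa_1/\lambda$. Take $f(s)=e^{-\lambda(s-y)}\one_{\{s>y\}}$, for which $\|f\|_1=1/\lambda$ and $V=2$. Since $a_n=y$,
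\[
\Pp(X_n>y)=e^{K_n(\lambda)-\lambda y}\mu_n(f),\qquad\gamma_n(f)=M(\lambda\tau_n).
\]
Lemma \ref{key} gives $|\mu_n(f)-\gamma_n(f)|\le C\varepsilon(r)/(\lambda\tau_n)$. Moreover $\lambda\tau_n\ge0.4\kappa_1$, so that $M(\lambda\tau_n)\ge c/(\lambda\tau_n)$. Hence the left-hand side of (\ref{saddle}) is at most $C\varepsilon(\kappa_1/\lambda)$.

Next, $n\Lambda(\lambda)\le K_n(\lambda)+1\le\lambda y+1$ and $\lambda y\ge\kappa_1/2$. Therefore
\begin{equation}\label{lam}
\Lambda(\lambda)/\lambda\le Cy/n.
\end{equation}
The function $\Lambda(\theta)/\theta$ is positive and nondecreasing. So $\lambda\to0$ uniformly as $y/n\to0$, and (\ref{saddle}) follows.

Suppose now that $\sum\psi(k)/\sqrt k<\infty$, that is, $\sum2^{j/2}\psi(2^j)<\infty$. Then $\beta=1$. Apply Lemma \ref{ldisc}(ii) with $\lambda=0$ and $r$ large. It shows that $\sigma_m^2/m$ is a weighted mean of the same ratios for the halves, up to a factor $1+O(\omega(\sigma_m))$. These errors are summable along chains of halves, so $\sigma_m\asymp\sqrt m$. Consequently,
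\[
R\,\varepsilon(R)\le C+C\sum_js_{2^j}\psi(2^j)+D(1+\log_2R)\le C(1+D\log R).
\]
Also, (\ref{pos}) now reads $\Lambda(\theta)\ge c\theta^2$, and (\ref{lam}) gives $\lambda\le Cy/n$. This proves the last assertion.\hfill\qed

\section{Proof of Theorem \ref{th2}}\label{s6}

Here $D=0$ and $\sum\psi(k)<\infty$. Thus $\sigma_n^2/n\to\sigma^2$, conditions (A1)--(A3) hold, and
\[
\omega(R)\le CR^{-2},\qquad\varepsilon(R)\le CR^{-1}.
\]
We must show that the conjugate variance stays close to $\sigma^2n$. Lemma \ref{ldisc} alone loses a factor $1+O(\lambda^2)$ at each halving, which is too much when $n$ is very large. We therefore prove that the conjugate measure is itself mixing.

Fix $n$ and $\lambda\in(0,\lambda_0]$, where $\lambda_0$ is decreased if necessary. Let $d\Pp_\lambda=e^{\lambda X_n-K_n(\lambda)}d\Pp$. For an interval $S$ of integers, write $X_S=\sum_{i\in S}\xi_i$. Let $\F_S$ and $\F_{S^c}$ be generated by the coordinates inside and outside $S$. Apply (\ref{mix}) at both ends of $S$ and across $S$. If $\psi(|S|)\le1/2$, this gives
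\begin{equation}\label{two}
\E(H\,|\,\F_{S^c})\le C\,\E H\qquad\text{for every $\F_S$-measurable }H\ge0.
\end{equation}
In the same way, $|\E(\xi_i\,|\,\F_{S^c})|\le C\psi(d)$ if $i$ is at distance $d$ from $S^c$ and $\psi(d)\le1/2$.

\begin{lemma}\label{lmarg}
For every interval $S\subset[1,n]$, the law of $X_S$ under $\Pp_\lambda$ has a density $1+O(\lambda)$ with respect to $\mu_{|S|}$.
\end{lemma}

\noindent\textbf{Proof.} Let $G$ be an interval of length $g=\lceil1/\lambda\rceil$, and let $G'\subset G$ be an interval. The preceding bounds give $|\E(X_{G'}\,|\,\F_{G^c})|\le C$. By (\ref{two}) and (\ref{expmom}),
\[
\E(e^{\lambda X_{G'}}\,|\,\F_{G^c})=1+O(\lambda+\lambda^2g)=1+O(\lambda).
\]
Let $H\ge0$ be $\F_{a+1}^\infty$-measurable, where $a\ge0$. Take $G=(a-g,a]$, and use (\ref{mix}) together with $\psi(g)\le C/g$. We get
\[
\E(e^{\lambda X_a}H)=(1+O(\lambda))\,\E e^{\lambda X_{(a-g)_+}}\,\E H.
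\]
The mirror statement holds as well. Applying them on the two sides of $S$ and normalizing gives the lemma.\hfill\qed

\begin{lemma}\label{lmix}
There is $c_*>0$ with the following property. Let $N\ge\lambda^{-3}$ and $g=\lfloor c_*\lambda^{-1}\log N\rfloor$. For $A\in\F_1^a$ and $B\in\F_{a+N+1}^n$,
\[
\Pp_\lambda(A\cap B)=\Pp_\lambda(A)\Pp_\lambda(B)\Big(1+O\big(\psi(g)+e^{-c\sqrt g}+N^{-1}\big)\Big).
\]
\end{lemma}

\noindent\textbf{Proof.} Work with two independent copies of the process, the second marked by primes. Place $L=\lfloor N/g\rfloor\ge\lfloor\sqrt N\rfloor$ consecutive blocks of length $g$ in $(a,a+N]$. Let $Y_j$ and $Y_j'$ be the sums over the $j$th block. Put
\[
G_j=\{|Y_j|+|Y_j'|\le g\},\qquad p_j=e^{-\lambda g-\lambda(Y_j+Y_j')}\one_{G_j}\in[0,1].
\]
Let $\mathcal G_j$ be generated by both copies outside the $j$th block. By (\ref{two}) and (\ref{expmom}),
\begin{equation}\label{good}
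(\Pp\otimes\Pp)(G_j\,|\,\mathcal G_j)=1+O(e^{-c\sqrt g}).
\end{equation}
Under $\Pp_\lambda\otimes\Pp_\lambda$, the conditional mean of $p_j$ given $\mathcal G_j$ is therefore at least
\[
c\,e^{-\lambda g-2K_g(\lambda)}\ge c\,e^{-C\lambda g}\ge cN^{-1/4},
\]
if $c_*$ is small. Here we used $K_g(\lambda)\le g\Lambda(\lambda)+1$ and $\Lambda(\lambda)\le C\lambda$.

Consider the events $E_1=A\cap B$ and $E_2=A\cap B'$. Their probabilities under $\Pp_\lambda\otimes\Pp_\lambda$ are the two quantities to be compared. Insert in each of them the identity
\[
1=\prod_{j\le L}(1-p_j)+\sum_{j\le L}p_j\prod_{i<j}(1-p_i).
\]
Conditioning on one $\mathcal G_j$ at a time shows that the first term contributes a fraction at most $(1-cN^{-1/4})^L\le C/N$ of each probability.

In the $j$th term of the sum, $p_j$ cancels the exponential weight of the $j$th block. For $E_k$, $k=1,2$, this term equals
\[
e^{-2K_n(\lambda)-\lambda g}\,(\E\otimes\E)\big(U_j\one_{G_j}W_j^{(k)}\big).
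\]
Here $U_j\ge0$ depends only on the coordinates to the left of the block, and is the same for both $k$. The variable $W_j^{(k)}$ is the exponential weight of both copies to the right of the block, multiplied by $\one_B$ if $k=1$ and by $\one_{B'}$ if $k=2$. By (\ref{good}) and (\ref{mix}), the last expectation is the product of the means of $U_j$ and $W_j^{(k)}$, up to a factor $1+O(\psi(g)+e^{-c\sqrt g})$. By symmetry, $W_j^{(1)}$ and $W_j^{(2)}$ have the same mean. Summing over $j$ proves the lemma.\hfill\qed

\begin{lemma}\label{lvar}
For large $n$ and $0<\lambda\le\lambda_0$, we have $K_n''(\lambda)=\sigma^2n\big(1+O(\lambda+n^{-1/2})\big)$.
\end{lemma}

\noindent\textbf{Proof.} Lemma \ref{ldisc} with parameter $0$ gives $|\sigma_{2m}^2-2\sigma_m^2|\le C$, whence $\sigma_m^2=\sigma^2m+O(1)$. It also gives $|K_m(z)-\sigma_m^2z^2/2|\le Cm^{-1/2}$ for $|z|\le\rho/\sigma_m$. Since $\kappa_1\le\rho/2$, Cauchy's inequality proves the lemma when $\lambda\sigma_n\le\kappa_1$.

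Suppose next that $\lambda\sigma_n>\kappa_1$ and $n\le\lambda^{-6}$. After $O(|\log\lambda|)$ halvings we reach lengths $k\asymp\lambda^{-2}$ with $\lambda\sigma_k\le\kappa_1$. By Lemma \ref{ldisc}(ii) with $r=\kappa_1/\lambda$, each halving costs a factor $1+O(\lambda^2)$. This proves the lemma in this case.

Finally, let $n>\lambda^{-6}$, and let $v(S)$ be the variance of $X_S$ under $\Pp_\lambda$. By Lemma \ref{lmarg}, $v(S)=\tau_{|S|}^2(1+O(\lambda))$. Hence $v(S)/|S|=\sigma^2(1+O(\lambda))$ when $\lambda^{-6}/3\le|S|\le\lambda^{-6}$. Lemma \ref{ldisc}(ii) also gives $ck^{0.9}\le\tau_k^2\le Ck^{1.1}$ for $k\ge m_0$.

If $|S|=m>\lambda^{-6}$, remove from $S$ a middle interval $G$ of length $N=\lceil\sqrt m\rceil$. This leaves two intervals $S_1$ and $S_2$, whose lengths lie in $[m/3,m/2]$. We have $v(G)\le Cm^{-1/3}v(S_1)$. Bounding the covariance of $X_{S_1}$ and $X_{S_2}$ by Lemma \ref{lmix}, we obtain
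\[
\frac{v(S)}{|S|}=\frac{v(S_1)+v(S_2)}{|S_1|+|S_2|}\Big(1+O\big(\psi(g)+e^{-c\sqrt g}+m^{-1/6}\big)\Big).
\]
Iterate this, starting from $S=[1,n]$. Along any chain, the values of $g$ are at least $c/\lambda$ and at least $c/\lambda$ apart. The function $\psi(g)+e^{-c\sqrt g}$ is nonincreasing and summable, so its values along the chain add up to $O(\lambda)$. The terms $m^{-1/6}$ also add up to $O(\lambda)$. As $v([1,n])=K_n''(\lambda)$, the lemma follows.\hfill\qed

\medskip
We can now finish the proof. Let $y=x\sigma\sqrt n$, and let $\lambda$ be as in Theorem \ref{th1}. Then $\lambda\le Cx/\sqrt n$. Lemma \ref{lvar} and its integrated form give
\[
\lambda\tau_n=x\big(1+O(x/\sqrt n)\big).
\]
Since $|M'(u)/M(u)|\le C/u$, it follows that $M(\lambda\tau_n)=M(x)(1+O(x/\sqrt n))$.

Letting $n\to\infty$ in the twice integrated form of Lemma \ref{lvar}, we get $\Lambda(\theta)=\frac12\sigma^2\theta^2(1+O(\theta))$. Hence $I(u)=u^2/(2\sigma^2)+O(u^3)$, and the supremum defining $I(y/n)$ is attained at some $\theta\le Cx/\sqrt n$. By Lemma \ref{lsemi}(i), $|K_n(\theta)-n\Lambda(\theta)|\le C\theta^2$. Therefore
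\[
\lambda y-K_n(\lambda)=\sup_{0\le\theta\le\lambda_0}\big(\theta y-K_n(\theta)\big)=nI(y/n)+O(x^2/n).
\]
Substituting these estimates in (\ref{saddle}), with $\delta(u)=Cu$, gives (\ref{cramer}).\hfill\qed

\section{Proof of Lemma \ref{key}}\label{s7}

The bound $\tau_n\ge0.4\,r$ is Lemma \ref{ldisc}(iii). Let $\chi_m$ and $\hat\gamma_m$ be the characteristic functions of $\mu_m$ and $\gamma_m$. The constant $R_1\ge\max\{R_0,1\}$ is large and is fixed below, after which we increase $r_0$ so that $r_0\ge R_1$. We use (\ref{mono}) and (\ref{mono2}) without further mention.

\medskip
\emph{\textbf{a)} Control of the characteristic functions.} Fix $0<|t|\le1/R_1$. Put $R(t)=\min\{r,1/|t|\}$ and $u_m=\tau_m|t|$. By Lemma \ref{lsemi}(ii),
\begin{equation}\label{chi}
|\chi_m(t)-\chi_{m'}(t)\chi_{m''}(t)|\le C\omega(R(t)).
\end{equation}
We argue by induction on those $m\ge m_0$ for which $u_m\ge2\rho/3$. If $u_m\le\rho$, Lemma \ref{ldisc}(i) gives
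\[
|\chi_m(t)|\le e^{-u_m^2/4}\le1-c_1,\qquad c_1=1-e^{-\rho^2/9}.
\]
If $u_m>\rho$, then $m\ge2m_0$ because $R_1$ is large, and both halves $k$ satisfy $u_k\ge2u_m/3$. Since $\omega(R(t))\le C\omega(R_1)$ is small, (\ref{chi}) preserves the bound $1-c_1$. Hence $|\chi_m(t)|\le(1-c_1)|\chi_{m'}(t)|+C\omega(R(t))$. Choosing $\alpha>0$ with $(1-c_1)(3/2)^\alpha=1$, we obtain
\[
|\chi_m(t)|\le(\rho/u_m)^\alpha+C\omega(R(t)).
\]
Thus, for any $\delta_0\in(0,1/4]$, we can choose $R_1$ and $u_*\ge2$ such that
\begin{equation}\label{small}
|\chi_m(t)|\le\delta_0\qquad\text{whenever }u_*/\tau_m\le|t|\le1/R_1.
\end{equation}

Now let $d_m=|\chi_m(t)-\hat\gamma_m(t)|$. If $u_m\le\rho$, Lemma \ref{ldisc}(i) gives $d_m\le C\varepsilon(R_m)$. If $u_m>\rho$, then $R_m\ge cR(t)$. By Lemma \ref{ldisc}(ii), $\gamma_m$ and $\gamma_{m'}*\gamma_{m''}$ are then within $C\omega(R(t))$ of each other in total variation. Together with (\ref{chi}), this gives
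\[
d_m\le\big(|\chi_{m'}(t)|+|\hat\gamma_{m''}(t)|\big)\max\{d_{m'},d_{m''}\}+C\omega(R(t)).
\]
The first factor is always at most $2$. By (\ref{small}), it is at most $1/2$ as soon as $u_m\ge3u_*/2$. Only a bounded number of halvings separate this threshold from $\rho$. By induction,
\[
d_m\le C\varepsilon(R(t))/u_m+C\omega(R(t))\qquad\text{for }u_m\ge2\rho/3.
\]
For $|t|\ge1/r$ and $\tau_m\ge r/6$, we have $\varepsilon(R(t))/u_m\le6R(t)\varepsilon(R(t))/r\le6\varepsilon(r)$. For $|t|<1/r$, we have $R(t)=r$. Combining the cases, we conclude that for $R_1\le R\le r$,
\begin{equation}\label{dist}
\sup_{|t|\le1/R}|\chi_m(t)-\hat\gamma_m(t)|\le C\big(\omega(R)+\varepsilon(r)\big)\qquad\text{if }\tau_m\ge r/6.
\end{equation}

\emph{\textbf{b)} Control of the concentration.} For a probability $\nu$ with characteristic function $\chi$, set
\[
p(\nu)=\sup_y\int(1+|s-y|/R_1)^{-2}\,\nu(ds).
\]
The classical Fej\'er kernel estimates for concentration functions (see \cite[Chapter III]{Petrov}) give, with absolute constants,
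\begin{equation}\label{fejer}
cR_1\int_{|t|\le1/R_1}|\chi|^2\,dt\le p(\nu)\le CR_1\int_{|t|\le1/R_1}|\chi|\,dt.
\end{equation}
For $m\ge4m_0$, let $k_1,\dots,k_4$ be the halves of the halves of $m$. Then $\tau_{k_j}\le\tau_m\le2.1\tau_{k_j}$. Three applications of Lemma \ref{lsemi}(ii) give $p(\mu_m)\le Cp(\mu_{k_1}*\dots*\mu_{k_4})$. Apply the upper bound in (\ref{fejer}), and split the integral at $|t|=u_*/\tau_{k_1}$. On the outer part, bound $\chi_{k_1}$ by (\ref{small}), and bound the integral of $|\chi_{k_2}\chi_{k_3}|$ by the Cauchy--Schwarz inequality and the lower bound in (\ref{fejer}). We get
\[
\tau_m\,p(\mu_m)\le C_2u_*R_1+C_2\delta_0\max_j\tau_{k_j}\,p(\mu_{k_j}),
\]
where $C_2$ does not depend on $\delta_0$, $u_*$ or $R_1$. We now fix $\delta_0\le1/(2C_2)$, and with it $u_*$ and $R_1$. By induction, $p(\mu_m)\le C/\tau_m$ for all $m\ge m_0$. Consequently, for every $R_1$-regular $w$,
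\begin{equation}\label{conc}
\mu_m(w)\le\frac{C\|w\|_1}{\tau_m},\qquad\int_{|t|\le1/R_1}|\chi_m|^2\,dt\le\frac C{\tau_m}.
\end{equation}
The same bounds clearly hold for $\gamma_m$. They also hold for the convolution of $\mu_m$ with any probability.

\medskip
\emph{\textbf{c)} Decomposition of the test function.} Let $q$ be a real Schwartz function whose Fourier transform is supported in $[-1,1]$ and equals $1$ at $0$. Put $q_R(s)=q(s/R)/R$. Let $r_{(i)}=2^{-i}r$ for $0\le i\le l$, where $l$ is defined by $R_1\le r_{(l)}<2R_1$. Write $f=f_0+\dots+f_l+f_*$, with
\[
f_0=f*q_r,\qquad f_i=f*(q_{r_{(i)}}-q_{r_{(i-1)}}),\qquad f_*=f-f*q_{r_{(l)}}.
\]
Define
\begin{align*}
w_0(s)&=\frac Cr\int\Big(1+\frac{|s-y|}r\Big)^{-2}|f(y)|\,dy,\\
w_i(s)&=C\int\Big(1+\frac{|s-y|}{r_{(i)}}\Big)^{-2}|df|(y),\qquad1\le i\le l.
\end{align*}
For $i\ge1$ the kernel defining $f_i$ has integral zero, so $f_i$ is the convolution of $df$ with the primitive of that kernel. Hence, for all $i$, the function $w_i$ is $r_{(i)}$-regular and
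\[
|f_i|+r_{(i)}|f_i'|+r_{(i)}^2|f_i''|\le w_i.
\]
Moreover, $\|w_0\|_1\le C\|f\|_1$ and $\|w_i\|_1\le Cr_{(i)}V$ for $i\ge1$. Similarly,
\[
|f_*(s)|\le C\int(1+|s-y|/R_1)^{-2}|df|(y).
\]
By (\ref{conc}), the contribution of $f_*$ is at most $CV/\tau_n\le C\varepsilon(r)rV/\tau_n$.

Let $k_1,\dots,k_4$ be the halves of the halves of $n$; then $\tau_{k_j}\ge r/6$. Put
\[
\bar\mu=\mu_{k_1}*\dots*\mu_{k_4},\qquad\bar\gamma=\gamma_{k_1}*\dots*\gamma_{k_4}.
\]
Apply Lemma \ref{lsemi}(ii) three times, convolving $f_i$ and $w_i$ each time with the factors that are not being split. With (\ref{conc}), this gives
\[
|\mu_n(f_i)-\bar\mu(f_i)|\le C\omega(r_{(i)})\|w_i\|_1/\tau_n.
\]
By Lemma \ref{ldisc}(ii), the densities of $\gamma_n$ and $\bar\gamma$ differ by at most $C\omega(r)/\tau_n$. Finally, the Fourier transform of $f_i$ vanishes outside $|t|\le1/r_{(i)}$, so that
\begin{align*}
|\bar\mu(f_i)-\bar\gamma(f_i)|&\le\|f_i\|_1\int_{|t|\le1/r_{(i)}}\Big|\prod_j\chi_{k_j}-\prod_j\hat\gamma_{k_j}\Big|\,dt\\
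&\le C\big(\omega(r_{(i)})+\varepsilon(r)\big)\|w_i\|_1/\tau_n.
\end{align*}
For the last step, telescope the difference of the products. In each term, bound the difference by (\ref{dist}), two of the other factors in $L^2$ by (\ref{conc}), and the remaining factor by $1$.

Since $\sum_ir_{(i)}\big(\omega(r_{(i)})+\varepsilon(r)\big)\le Cr\varepsilon(r)$, summing over $i$ proves the lemma.\hfill\qed

\section{Proof of Theorem \ref{th3}}\label{s8}

Let $(\lambda_j)_{j\ge1}$ be a sequence in $\{1/2,1/3,\dots\}$ that takes each of these values infinitely often. We choose integers $g_j$ inductively, each very large compared with $j$, $1/\lambda_j$ and all earlier parameters. Set
\[
\alpha_j=\exp\{-3g_j^\gamma\},\qquad N_j=2\big\lfloor\exp\{\lambda_j^2g_j/8\}/12\big\rfloor.
\]
Let $(e_i)_{i\in\mathbb Z}$ be independent symmetric signs. Call an interval of $g_j$ integers \emph{$j$-high} if the sum of the signs over it is at least $\lambda_jg_j/4$. By Hoeffding's inequality, this has probability at most $\pi_j=\exp\{-\lambda_j^2g_j/32\}$. Let $T_{ij}$ be the indicator of the event that all intervals of length $g_j$ contained in $[i-N_j,i-1]$ are $j$-high. Let the $U_{ij}$ be independent of each other and of the signs, equal to $\pm2^{-j}$ with probability $\alpha_j/2$ each, and to $0$ otherwise. Define
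\[
\xi_i=e_i+\sum_{j\ge1}T_{ij}U_{ij}.
\]
These are stationary martingale differences, with $|\xi_i|\le2$ and $\E\xi_i^2\ge1$.

\medskip
\emph{\textbf{a)} Mixing.} Change the signs $e_i$, $i\le0$, in an arbitrary way. For $i\ge1$, the variable $\xi_i$ can change only if, for some $j$, we have $U_{ij}\ne0$ and all intervals of length $g_j$ in $[1,i-1]$ are $j$-high. Hence
\[
\phi(k)\le\sum_j\alpha_j\sum_{i\ge k}\pi_j^{\lfloor(i-1)/g_j\rfloor}\le\sum_j2g_j\alpha_j\,\pi_j^{\lfloor(k-1)/g_j\rfloor}.
\]
For large $g_j$, the $j$th term is at most $2^{-j}\exp\{-k^\gamma\}$ for every $k$. Indeed, for $k\le2g_j$ use the factor $\alpha_j$, and for $k>2g_j$ use $\pi_j^{\lfloor(k-1)/g_j\rfloor}\le\exp\{-\lambda_j^2k/64\}$.

\medskip
\emph{\textbf{b)} The Laplace transform.} Fix $j$ and put $\lambda=\lambda_j$. Let $\E^{(m)}$ denote the expectation under which $e_1,\dots,e_m$ have mean $\tanh\lambda$, the other signs being symmetric and all signs independent. Integrating out the $U_{il}$ gives
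\[
K_m(\lambda)=m\log\cosh\lambda+\log\E^{(m)}\exp\Big\{\sum_lH_l\Big\},\qquad H_l=b_l\sum_{i=1}^mT_{il},
\]
where $b_l=\log\big(1+\alpha_l(\cosh(2^{-l}\lambda)-1)\big)\in(0,\alpha_l]$. Let $L_m=\log\E^{(m)}\exp\{\sum_{l<j}H_l\}$. For $l<j$, the variable $T_{il}$ depends only on the $N_{j-1}$ signs preceding $i$. Deleting the terms that cross a given site therefore shows that $|L_{6m}-6L_m|\le C_j$. Here and below, $C_j$ depends only on the parameters with index less than $j$.

Let $n=N_j/2$. For $m=n$ we have $\sum_{l>j}H_l\le1$, by the choice of the later parameters. Also $H_j\le\alpha_jn$, and $H_j=0$ unless all intervals of length $g_j$ in $[-n,0]$ are $j$-high. The latter event has probability at most $\pi_j^{\lfloor n/g_j\rfloor}\le e^{-\alpha_jn}$. The signs with index $\le0$ affect $\sum_{l<j}H_l$ by at most $C_j$. Thus
\[
K_n(\lambda)\le n\log\cosh\lambda+L_n+C_j.
\]
Now take $m=6n=3N_j$. Under $\E^{(m)}$, an interval of length $g_j$ in $[1,m]$ fails to be $j$-high with probability at most $\exp\{-\lambda^2g_j/8\}$. So, with probability at least $1/2$, all these intervals are $j$-high, and then $H_j\ge2b_jN_j$. Each $H_l$ is a nonnegative increasing function of the signs. Harris' inequality \cite{Harris} therefore gives
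\[
K_{6n}(\lambda)\ge6n\log\cosh\lambda+L_{6n}+2b_jN_j-\log2.
\]
Since $\gamma<1$, we have $|\log b_j|=o(\log N_j)$ as $g_j\to\infty$. For $g_j$ large enough we obtain
\begin{equation}\label{gap}
K_{6n}(\lambda_j)-6K_n(\lambda_j)\ge\sqrt n,\qquad n=N_j/2.
\end{equation}

\emph{\textbf{c)} Conclusion.} Suppose that (\ref{weak}) holds for some $I$ and $c$. Fix $\lambda\le c/8$ among the values of $(\lambda_j)$, and put $u_1=(\log\cosh\lambda)/(2\lambda)$. We have
\[
(\cosh\lambda)^n\le e^{K_n(\lambda)}=\int_{-\infty}^{2n}\lambda e^{\lambda y}\,\Pp(X_n>y)\,dy.
\]
The range $y\le nu_1$ contributes at most $(\cosh\lambda)^{n/2}$. By Azuma's inequality, the range $y\ge cn$ contributes $O(n)$. Using (\ref{weak}) on $[u_1,c]$, and Markov's inequality for the lower bound, we get
\[
K_n(\lambda)=n\sup_{u_1\le u\le c}\big(\lambda u-I(u)\big)+O(\log n).
\]
Hence $K_{6n}(\lambda)-6K_n(\lambda)=O(\log n)$. This contradicts (\ref{gap}), because $\lambda_j=\lambda$ for infinitely many $j$.\hfill\qed

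\end{document}
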